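\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,array}
\usepackage{hyperref}

\newtheorem{Lem}{Lemma}[section]
\newtheorem{Prop}[Lem]{Proposition}
\newtheorem{Thm}[Lem]{Theorem}
\theoremstyle{definition}
\newtheorem{Def}[Lem]{Definition}
\newtheorem{Rem}[Lem]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\Mg}{\mathcal{M}_g}
\newcommand{\Sg}{\mathcal{S}_g}
\newcommand{\Car}{\mathsf{C}}
\newcommand{\Kb}{\overline{K}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ac}{H}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\dv}{div}

\title[Counts in positive characteristic without monodromy]{Counts in positive characteristic without monodromy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
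Pacini and Testa determined the multiplicities with which even and odd theta-characteristics collide on an ordinary curve in characteristic~$2$. Their proof rests on a monodromy theorem of Ekedahl. We give a short proof that treats one curve at a time: on each cluster of theta-characteristics, the parity is either constant or a Kummer coordinate. We also give direct proofs of their results on theta-hyperplanes and inflection points.
\end{abstract}

\maketitle

\section{Introduction}

A complex plane quartic has $28$ bitangents, while a general plane quartic in characteristic~$2$ has $7$, as does a tropical one. In~\cite{PT}, Pacini and Testa account for such coincidences by showing that, modulo a suitable prime, the complex solutions merge in groups of equal size. The aim of this note is to prove their results more simply. The size of a group is measured as follows.

\begin{Def}
Let $\pi\colon X\to Y$ be a morphism and let $x$ be a geometric point of $X$, isolated in its fiber. The \emph{$\pi$-length of $x$} is the length of the local ring at $x$ of the geometric fiber of $\pi$.
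\end{Def}

Table~\ref{t:res} lists the results. Numbered references to~\cite{PT} are to the arXiv version.

\begin{table}[h]
\centering
\begin{tabular}{|l|c|c|c|c|}
\hline
 & Prime & Length & In \cite{PT} & Here\\
\hline
Inflection points, general plane curve & $3$ & $3$ & 2.8 & \ref{t:flex}\\
\hline
Theta-characteristics, any ordinary curve & $2$ & $2^g$ or $2^{g-1}$ & 3.12 & \ref{t:main}\\
\hline
Theta-hyperplanes, general canonical curve & $2$ & $2^{g-1}$ & 3.11 & \ref{t:hyp}\\
\hline
\end{tabular}
\vspace{5pt}
\caption{The three theorems}\label{t:res}
\end{table}

The main theorem is the one in the second row. It concerns the even and odd components $\Sg^+$ and $\Sg^-$ of the stack of theta-characteristics over $\Z$. Above an ordinary curve in characteristic~$2$, the canonical theta-characteristic has length $2^g$ in $\Sg^+$ and is absent from $\Sg^-$. Every other theta-characteristic has length $2^{g-1}$ in both.

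The proof in~\cite{PT} starts from the flatness of $\Sg^\pm$ over $\Mg$, which is stated there without proof. Ekedahl's computation of the monodromy of the $2$-torsion of Jacobians in characteristic~$2$ \cite{Ek} then shows that the non-canonical locus is irreducible. A degree count gives the length for a general curve, and a specialization argument extends it to all ordinary curves.

Here is the idea of our proof. Lift the given curve to characteristic zero. The theta-characteristics with a fixed reduction form a $\mu_2^g$-torsor, so they are the solutions of equations
\[
x_1^2=u_1,\quad \ldots,\quad x_g^2=u_g .
\]
Those reducing to the canonical one have no sections and are all even. On any other torsor, the Riemann--Mumford relation forces the parity to be, in suitable coordinates, the choice of sign in the first equation. Fixing the parity thus removes one equation and leaves length $2^{g-1}$. The argument occupies Subsections~\ref{ss:loc} and~\ref{ss:main}. It needs no monodromy, irreducibility or passage through the general curve, and it proves flatness at ordinary curves instead of assuming it.

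The use of the Riemann--Mumford relation is due to Jensen and Len \cite[Section~4]{JL}, who proved the tropical counterpart of the theorem in this way. Lemma~\ref{l:sign} is a streamlined form of their argument. Our contribution is to apply it at the prime~$2$, and to turn their count of points into equations for $\Sg^\pm$ (Lemma~\ref{l:kum}). For background in characteristic~$2$ we rely on \cite{Mu} and \cite{SV87}. Related results for abelian varieties are in~\cite{FSB}, and the supports of $\Sg^\pm$ modulo~$2$ also appear in \cite[Section~5]{GHM}.

The other two theorems are not needed for the main one. For inflection points, we read the length off a single power series (Section~\ref{s:flex}). For theta-hyperplanes, the Abel--Jacobi map replaces the computation with Jacobian minors in~\cite{PT}, and a rational nodal curve replaces their second use of Ekedahl's theorem (Subsection~\ref{ss:hyp}).

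Lengths are geometric, so we take the ground field $k$ to be algebraically closed throughout.

\section{Inflection points in characteristic 3}\label{s:flex}

Let $\PP^N$ be the space of plane curves of degree $d\ge 3$. Let $\Gamma_d$ be the scheme of triples $(F,p,\ell)$ in which $F\in\PP^N$, the point $p$ lies on the line $\ell$, and $F|_\ell$ vanishes to order at least $3$ at $p$. Let $P_d$ be the image of $\Gamma_d$ in $\PP^N\times\PP^2$, with projection $\pi_d\colon P_d\to\PP^N$. Where $p$ is a smooth point of $F=0$, the equations force $\ell$ to be the tangent line, so $\Gamma_d\to P_d$ is an isomorphism there.

We use the usual description of inflection points by Hasse derivatives (see \cite{Pa}, \cite{SV86}).

\begin{Lem}\label{l:hasse}
Suppose that the curve $F=0$ is smooth at the origin, with local equation $y=f(x)=\sum c_nx^n$. At the origin, the fiber $\pi_d^{-1}(F)$ is cut out on the curve by $f^{[2]}=\sum\binom n2c_nx^{n-2}$. In characteristic~$3$,
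\[
f^{[2]}=c_2+c_5x^3+c_8x^6+\cdots .
\]
\end{Lem}

\begin{proof}
In $k[[x,y]]$, the equation $F$ is a unit multiple of $y-f(x)$. On the tangent line $s\mapsto(x+s,f(x)+sf'(x))$, the latter restricts to
\[
f(x)+sf'(x)-f(x+s)\equiv-s^2f^{[2]}(x)\pmod{s^3}.
\]
Modulo~$3$, the coefficient $\binom n2$ is $1$ if $n\equiv2$ and $0$ otherwise.
\end{proof}

The tropical counterpart of the next theorem is in~\cite{BL}.

\begin{Thm}\label{t:flex}
In characteristic~$3$, a general plane curve of degree $d$ has $d(d-2)$ inflection points, each of $\pi_d$-length~$3$.
\end{Thm}

\begin{proof}
Let $p$ be the origin and $\ell$ the line $y=0$. The $F$ with $(F,p,\ell)\in\Gamma_d$ are those without the monomials $1,x,x^2$, and they form a linear space of dimension $N-3$. Consider the open subset of this space where the coefficient of $y$ is non-zero and $c_5\neq0$. On it, $c_2=0$ and the length is $3$ by Lemma~\ref{l:hasse}. It is non-empty: the polynomial $y(1-x^2)-x^3$, homogenized in degree $d$, gives $f=x^3+x^5+\cdots$. Its complement therefore has dimension at most $N-4$. The flags $(p,\ell)$ form a single $\mathrm{PGL}_3$-orbit of dimension~$3$, so a general $F$ avoids this complement for every flag.

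Finally, on a smooth curve $C$, the series $f^{[2]}$ is the local expression of the Wronskian of the linear forms. This is a section of $\OO_C(3)\otimes\omega_C^{3}$ \cite[Section~1]{SV86}, a line bundle of degree $3d(d-2)$.
\end{proof}

\section{Theta-characteristics and theta-hyperplanes}

\subsection{Reminders}\label{ss:rem}

Consider a family of smooth projective connected curves of genus $g$, with relative Jacobian $J$. Its \emph{scheme of theta-characteristics} $S\subset\Pic^{g-1}$ is the preimage of the canonical class under squaring. It is a torsor under the finite flat group scheme $J[2]$. The universal family gives $\Sg\to\Mg$ over $\Z$.

Over $\Z[\frac12]$, the scheme $S$ is \'etale over the base, and the sign
\[
\eps(L)=(-1)^{h^0(L)}
\]
is locally constant on it~\cite{Mu}. The stacks $\Sg^+$ and $\Sg^-$ are the scheme-theoretic closures in $\Sg$ of the loci $\eps=1$ and $\eps=-1$. We write $\pi_g^\pm\colon\Sg^\pm\to\Mg$ for the projections.

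We need the \emph{Riemann--Mumford relation}, in characteristic zero only (\cite{Mu}, \cite[Appendix~B]{ACGH}). For a theta-characteristic $L$ and points $a,b\in J[2]$, it reads
\begin{equation}\label{e:rm}
\eps(L)\,\eps(L+a)\,\eps(L+b)\,\eps(L+a+b)=\langle a,b\rangle ,
\end{equation}
where $\langle\ ,\ \rangle$ is the Weil pairing, a non-degenerate bilinear form with values in $\{\pm1\}$. This is the classical fact behind the numbers $2^{g-1}(2^g\pm1)$ of even and odd theta-characteristics.

Now let $C$ be a curve in characteristic~$2$. The Cartier operator $\Car$ on rational differentials is given by $\Car\big((u^2+zv^2)\,dz\big)=v\,dz$, for any non-square function $z$. On regular differentials, it is the transpose of the Frobenius on $\ac^1(C,\OO_C)$ \cite{Se}. The curve is \emph{ordinary} if these operators are bijective. Equivalently, the identity component of $J[2]$ is $\mu_2^g$, and then $C$ has $2^g$ theta-characteristics.

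The divisor of $dz$ has the form $2E$, and $\theta_0=\OO_C(E)$ is the \emph{canonical theta-characteristic} (\cite{Mu}, \cite[Section~3]{SV87}). A section $h$ of $\OO_C(E)$ gives a regular differential $h^2dz$ killed by $\Car$. Hence
\begin{equation}\label{e:can}
h^0(\theta_0)=0\qquad\text{if $C$ is ordinary.}
\end{equation}

\subsection{Local computations}\label{ss:loc}

The first lemma describes how the sign varies along cosets (compare \cite[Section~4]{JL}).

\begin{Lem}\label{l:sign}
On a curve of genus $g$ over an algebraically closed field of characteristic zero, let $\Lambda\subset J[2]$ be a subgroup of order $2^g$. Suppose that some $\Lambda$-orbit $L+\Lambda$ consists of even theta-characteristics. Then, for every other orbit, there is a non-trivial character $\chi$ of $\Lambda$ such that
\[
\eps(M+a)=\chi(a)\,\eps(M)
\]
for all $M$ in that orbit and all $a\in\Lambda$.
\end{Lem}

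\begin{proof}
For $a\in\Lambda$ and any theta-characteristic $M=L+b$, relation~\eqref{e:rm} becomes $\eps(M+a)=\langle a,b\rangle\,\eps(M)$. Taking $b\in\Lambda$ gives $\Lambda\subset\Lambda^\perp$, and the two groups are equal because both have order $2^g$. Thus the character $\chi=\langle\,\cdot\,,b\rangle$ of $\Lambda$ depends only on $b+\Lambda$, and it is trivial only for $b\in\Lambda$.
\end{proof}

The second lemma shows that such a sign is a coordinate.

\begin{Lem}\label{l:kum}
Let $A$ be a normal local domain with fraction field $K$ of characteristic zero. Let $T$ be a $\mu_2^g$-torsor over $A$ and set $\Lambda=\mu_2^g(\Kb)$. Let $\eps$ be a regular function on $T_K$ with $\eps^2=1$, on which $\Lambda$ acts through a non-trivial character $\chi$. Then the scheme-theoretic closures in $T$ of the loci $\eps=1$ and $\eps=-1$ are finite and flat of degree $2^{g-1}$ over $A$.
\end{Lem}

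\begin{proof}
After an automorphism of $\mu_2^g$, we may assume that $\chi$ is the first coordinate. Since $A$ is local, Kummer theory gives
\[
T=\spec A[x_1,\ldots,x_g]/(x_1^2-u_1,\ldots,x_g^2-u_g),\qquad u_i\in A^\times,
\]
with $\Lambda$ acting by changing the signs of the $x_i$. The function $c=\eps x_1$ is $\Lambda$-invariant, so it lies in $K$. As $c^2=u_1$ and $A$ is normal, $c$ lies in $A$. The subscheme $x_1=\pm c$ of $T$ is
\[
\spec A[x_2,\ldots,x_g]/(x_2^2-u_2,\ldots,x_g^2-u_g),
\]
which is free of rank $2^{g-1}$ over $A$. Being flat, it is the closure of its generic fiber, and this fiber is the locus $\eps=\pm1$.
\end{proof}

\subsection{The main theorem}\label{ss:main}

The following is \cite[Theorem~3.12]{PT}. Its tropical counterpart is \cite[Theorem~1.1]{JL}.

\begin{Thm}\label{t:main}
Let $C$ be an ordinary curve of genus $g$ in characteristic~$2$, and let $\theta$ be a theta-characteristic of $C$.
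\begin{enumerate}
\item If $\theta$ is canonical, then $(C,\theta)$ has $\pi_g^+$-length $2^g$ and does not lie in $\Sg^-$.
\item Otherwise, $(C,\theta)$ lies in both $\Sg^+$ and $\Sg^-$, and its $\pi_g^+$-length and $\pi_g^-$-length are both $2^{g-1}$.
\end{enumerate}
\end{Thm}

\begin{proof}
The stack $\Mg$ is smooth over $\Z$. Completing a smooth chart, we get a flat morphism $\spec A\to\Mg$ that sends the closed point to $C$, where $A=W(k)[[t_1,\ldots,t_n]]$ is a power series ring over the Witt vectors. Let $K$ be the fraction field of $A$, and let $S$ and $J$ refer to the family of curves over $A$. Scheme-theoretic closure commutes with flat base change, so $\Sg^\pm$ pulls back to the closure in $S$ of the locus $\eps=\pm1$ of $S_K$.

The ring $A$ is henselian with algebraically closed residue field. Hence $S$ is a disjoint union of local schemes $S_\theta$, one for each theta-characteristic of $C$, and each $S_\theta$ is a torsor under the identity component $G$ of $J[2]$. Since $C$ is ordinary, the Cartier dual of $G$ has special fiber $(\Z/2\Z)^g$. It is therefore \'etale, hence constant, and $G\cong\mu_2^g$. In particular, the sets $S_\theta(\Kb)$ are the orbits of the group $\Lambda=G(\Kb)$ of order $2^g$.

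Every point of $S_{\theta_0}$ specializes to $\theta_0$. By~\eqref{e:can} and semicontinuity, no element of $S_{\theta_0}(\Kb)$ has a non-zero section, so all of them are even. Thus the closure of the even locus contains the whole of $S_{\theta_0}$, which is flat of degree $2^g$, and the closure of the odd locus misses it. This proves~(1).

Let $\theta\ne\theta_0$. By what we just showed, Lemma~\ref{l:sign} applies: $\Lambda$ acts on the restriction of $\eps$ to $(S_\theta)_K$ through a non-trivial character. By Lemma~\ref{l:kum}, the closures of the even and odd loci in $S_\theta$ are flat of degree $2^{g-1}$. Their special fibers are supported at $\theta$, which proves~(2).
\end{proof}

\subsection{Theta-hyperplanes}\label{ss:hyp}

Let $C\subset\PP^{g-1}$ be a canonical curve, with $g\ge3$, in characteristic~$2$. A \emph{theta-hyperplane} is a hyperplane that cuts on $C$ a divisor of the form $2D$. The hyperplane and $D$ determine each other. We therefore define the \emph{scheme of theta-hyperplanes} $\Theta(C)\subset\Sym^{g-1}C$ as the preimage of $S$ under the Abel--Jacobi map.

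Pacini and Testa compute multiplicities on the scheme of tuples $(p_1,\ldots,p_{g-1},H)$ in which the hyperplane $H$ is tangent to $C$ at the distinct points $p_i$. Their scheme is an \'etale cover of the part of $\Theta(C)$ where $D$ is reduced, obtained by ordering the points of $D$. So the two schemes have the same local lengths; see also Remark~\ref{r:image}.

\begin{Prop}\label{p:loc}
If $C$ is ordinary and $D\in\Theta(C)$ satisfies $h^0(D)=1$, then the local ring of $\Theta(C)$ at $D$ is $k[[z_1,\ldots,z_{g-1}]]/(z_1^2,\ldots,z_{g-1}^2)$.
\end{Prop}

\begin{proof}
Since $h^0(D)=1$, the Abel--Jacobi map has injective differential at $D$. Choose formal coordinates $z_1,\ldots,z_g$ on $\Pic^{g-1}$ in which it is the inclusion of $z_g=0$. The component of $S$ at $\OO_C(D)$ is isomorphic to $\mu_2^g$, so every element of its maximal ideal has square zero. Its ideal thus contains $(z_1^2,\ldots,z_g^2)$, and equals it because both have colength $2^g$. Now set $z_g=0$.
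\end{proof}

It remains to check that the proposition applies to a general curve. As in \cite[Section~3]{SV87}, we describe the non-canonical theta-characteristics by differentials fixed by~$\Car$.

\begin{Lem}\label{l:gen}
A general curve of genus $g\ge3$ in characteristic~$2$ is ordinary, and each of its non-canonical theta-characteristics has a unique effective divisor, which is reduced.
\end{Lem}

\begin{proof}
On an ordinary curve, the non-canonical theta-characteristics are limits of odd ones by Theorem~\ref{t:main}, so they are effective. The remaining conditions are open on the irreducible stack $\Mg\otimes\mathbb{F}_2$ \cite{DM}, so one example suffices. We obtain it by smoothing a rational nodal curve.

Choose general points $a_1,b_1,\ldots,a_g,b_g\in k$. For a non-empty subset $I\subset\{1,\ldots,g\}$ of size $m$, put
\[
f_i=\frac1{x-a_i}+\frac1{x-b_i},\qquad f_I=\sum_{i\in I}f_i .
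\]
These functions have two properties.
\begin{enumerate}
\item[(a)] $f_I$ has $m-1$ double zeros in $k$, distinct from all the $a_j$ and $b_j$.
\item[(b)] The relations $\sum_{i=1}^gc_if_i(f_i+f_I)=0$ form a space of dimension at most~$1$.
\end{enumerate}
For (a), write $f_I=Q'/Q$ with $Q=\prod_{i\in I}(x-a_i)(x-b_i)$. Then $Q$ is a general monic polynomial of degree $2m$, so $Q'$ is the square of a general polynomial of degree $m-1$. Property (b) is an open condition, so we may check it after specializing. Take $I=\{1,\ldots,m\}$ and set $b_{i-1}=a_i$ for $1<i\le m$, keeping the points otherwise distinct. In a relation, the coefficient of the double pole at $a_i$ is $c_{i-1}+c_i$ for $1<i\le m$, and it is $c_i$ for $i>m$. Hence $c_1=\cdots=c_m$ and the other $c_i$ vanish.

Let $X_0$ be $\PP^1$ with each $a_i$ glued to $b_i$. The forms $f_i\,dx$ are a basis of sections of its dualizing sheaf. By (a), the section $f_I\,dx$ has $m-1$ double zeros at smooth points. At each of the $g-m$ nodes not indexed by $I$, it has a simple zero on each branch. This accounts for its degree $2g-2$, so its zero scheme has length $2$ at each of its points.

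Let $X\to\spec k[[t]]$ be a smoothing of $X_0$ \cite{DM}, with geometric generic fiber $C$. The normalization sequence identifies $\ac^1(X_0,\OO)$ with $k^g$, with one coordinate for each node. The standard basis is fixed by Frobenius and is dual to the $f_i\,dx$. Lift it to $\ac^1(X,\OO)$ and apply Frobenius repeatedly: the iterates converge $t$-adically to a basis fixed by Frobenius. So $C$ is ordinary, and the dual basis $\omega_1,\ldots,\omega_g$ lifts the $f_i\,dx$ and is fixed by $\Car$ on $C$.

Put $\omega_I=\sum_{i\in I}\omega_i$. Its zeros on $C$ have order at most $2$, because its zero scheme on $X_0$ has local lengths~$2$. None is simple, since $\Car$ sends a form with a simple zero to a form that does not vanish there. Thus $\dv\omega_I=2D_I$ with $D_I$ reduced.

Let $h$ be a section of $\OO_C(D_I)$. The form $h^2\omega_I$ is regular, say $h^2\omega_I=\sum c_i^2\omega_i$. Applying $\Car$ gives $h\omega_I=\sum c_i\omega_i$. Computing $h^2\omega_I^2$ from each of these two equations, we find
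\[
\sum_{i=1}^g c_i^2\,\omega_i(\omega_i+\omega_I)=0 .
\]
By (b) and semicontinuity, such relations form a space of dimension at most $1$, so $h^0(D_I)=1$. The $2^g-1$ divisors $D_I$ are distinct, hence pairwise inequivalent. By~\eqref{e:can}, they represent all the non-canonical theta-characteristics of $C$.
\end{proof}

We can now prove \cite[Theorem~3.11]{PT}.

\begin{Thm}\label{t:hyp}
Let $C$ be a general canonical curve of genus $g\ge3$ in characteristic~$2$. The scheme $\Theta(C)$ consists of $2^g-1$ points, each of length $2^{g-1}$. In particular, it is finite of degree $2^{g-1}(2^g-1)$.
\end{Thm}

\begin{proof}
By~\eqref{e:can} and Lemma~\ref{l:gen}, the scheme $\Theta(C)$ has $2^g-1$ points, each a reduced divisor with $h^0=1$. Proposition~\ref{p:loc} gives their lengths.
\end{proof}

\begin{Rem}\label{r:image}
In~\cite{PT}, the scheme of theta-hyperplanes is introduced as a scheme-theoretic image in the dual projective space, although the length computed in the proof is the one above. The length must indeed be taken before passing to the image. Over the local ring in Proposition~\ref{p:loc}, each point of the universal divisor $D$ has a local equation $w-\tau$, with $w$ a local parameter on $C$ and $\tau^2=0$. Since $(w-\tau)^2=w^2$, the divisor $2D$ is constant, and the image of $\Theta(C)$ in the dual projective space is reduced.
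\end{Rem}

\section{Final remarks}

\subsection{Arbitrary lifts}
The analysis of $S$ in the proof of Theorem~\ref{t:main} applies over any complete normal local domain with residue field $k$ and fraction field of characteristic zero. So, on every lift of an ordinary curve to a complete discrete valuation ring of characteristic zero, exactly $2^{g-1}$ odd and $2^{g-1}$ even theta-characteristics reduce to each non-canonical one. For instance, if a plane quartic reduces to a smooth ordinary quartic in characteristic~$2$, then its $28$ bitangents reduce to $7$ lines, four to each.

\subsection{Flatness}
The same proof shows that $\pi_g^+$ and $\pi_g^-$ are flat above every ordinary curve. Near a non-canonical point, their equations are $x_1=c$ and $x_1=-c$, so the two components have the same reduction modulo~$2$ there. At a non-ordinary curve, the identity component of $J[2]$ is no longer $\mu_2^g$, and we make no claim about flatness or lengths.

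\end{document}
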